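\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newenvironment{proof}{\paragraph{Proof:}}{\hfill$\square$\medskip}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\sech}{sech}
\begin{document}

\title{Computing Optimal Equilibria of Random Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  A leader whose actions cannot be told apart can do no better than her best
  Nash equilibrium, and this is NP-hard to compute or even to approximate.
  Is it also hard in a typical game?  We show that it is not.  For an
  $n \times n$ game with independent, uniformly distributed payoffs, we give
  an exact algorithm that lists all Pareto-optimal Nash equilibria in
  expected time $n^{2+o(1)}$, which is almost linear in the size of the game.
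  In particular, it finds the best equilibrium for either player and the one
  with the highest social welfare.  We also prove that, in the same games and
  without signaling, making two classes of the leader's actions
  distinguishable already gives her all but a vanishing fraction of the value
  of full commitment.
\end{abstract}

\section{Introduction}

In many applications of game theory, such as security games, we compute a
solution on behalf of one player, and we want the solution that is best for
her.  If she can commit to a mixed strategy, linear programming finds
it~\citep{CS06,vSZ10}.  Such commitment relies on the opponent being able to
watch what she does.  \citet{Con16} studied what happens when he can see only
part of it: her actions are partitioned into subsets of indistinguishable
strategies (SISes), and she can commit only to a distribution over these.  He
showed that the resulting solution, the Stackelberg equilibrium with limited
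observation (SELO), is NP-hard to compute.  He asked whether it can be
computed quickly in typical games, and whether one can prove that in random
games two SISes already provide most of the value of commitment.

The hardness is already present with a single SIS, where a SELO is a Nash
equilibrium that is best for the leader.  This is a classical problem.  It is
NP-hard and inapproximable, and so is maximizing social welfare over Nash
equilibria~\citep{GZ89,CS08}.  Exact methods for it, such as mixed integer
programming~\citep{SGC05}, come with no polynomial guarantee.

Work on algorithms for random games has concerned the easier task of finding
{\em some} equilibrium, which is PPAD-complete in the worst
case~\citep{DGP09,CDT09}.  \citet{BVV07} showed that a game with uniform or
Gaussian payoffs has an equilibrium with supports of size two with probability
$1-O(1/\log n)$, and asked for an algorithm with polynomial expected running
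time.  \citet{CLVZ25} gave one for random win-lose games at nearly all
densities.  These algorithms search for a small support and fall back on an
exponential method if there is none.  For optimization, this is not enough.
Having found an equilibrium, we must still rule out every better one, with
supports of every size, and there may be many equilibria to rule out: with
Gaussian payoffs, their expected number is exponential~\citep{MB05}.  We know
of no earlier polynomial bound for computing an optimal equilibrium of a random
game, even one that holds only with high probability.

In this paper, we consider $n\times n$ games whose payoffs are independent and
uniform on $[0,1]$, the distribution used in the experiments of \citet{Con16}.
Our main result (Theorem~\ref{th:alg}) is an algorithm that lists {\em all}
Pareto-optimal Nash equilibria in expected time $n^{2+o(1)}$.  It is exact, and
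the expectation is only over the game.  It therefore computes a SELO for a
single SIS, and more generally optimizes any objective that is nondecreasing in
both utilities.  (As a special case it finds one equilibrium, as B\'ar\'any et
al.\ asked.)

The result comes from comparing two rates.  Call the amount by which a utility
falls short of $1$ a loss.  We can list all equilibria in which some player's
loss is at most $\lambda/n$, and all in which both losses are at most
$\lambda^2/n$, in almost linear time multiplied by $\exp(O(\lambda^2))$.  On
the other hand, the probability that these lists fail to dominate all other
equilibria is only $\exp(-\Omega(\lambda^3))$ (Theorem~\ref{th:tail}).  So we
can afford to keep doubling $\lambda$.  We take from \citet{BVV07} the use of a
fallback and the view of an equilibrium as a pair of faces of two independent
random polytopes.  The main new step is to show that a single outcome that is
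good for both players can almost always be completed to an exact equilibrium,
by mixing in a growing number of other strategies.

We then turn to the value of commitment.  We prove that without signaling, two
SISes give a $1-o(1)$ fraction of what full commitment adds to the best Nash
equilibrium (Theorem~\ref{th:two}).

\section{Definitions and Basic Properties}
\label{se:def}

The row player (she) is the leader, and the column player (he) is the follower.
Their utilities are $u_1$ and $u_2$.  We first recall the solution concept.

\begin{definition}[\citealp{Con16}]
  Let $\mathcal{S}$ be a partition of the rows into SISes.  A pair of mixed
  strategies has {\em no undetectable beneficial deviations} if every column
  that is played is a best response, and every row that is played is a best
  response among the rows of its own SIS.  A {\em SELO} is such a pair with
  the highest utility for the row player.
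\end{definition}

A Nash equilibrium is {\em Pareto-optimal} if no other Nash equilibrium is at
least as good for both players and better for one.  From now on,
``equilibrium'' means Nash equilibrium.

In a {\em random game}, all $2n^2$ utilities are independent and uniform on
$[0,1]$.  We work with the losses $a_{ij}=1-u_1(i,j)$ and $b_{ij}=1-u_2(i,j)$,
which have the same distribution.  The {\em losses} of a profile are the
expectations of $a$ and $b$, in that order.  We write $L=\ln n$.  The letters
$c$ and $K$ denote positive absolute constants that may change from line to
line, and $n$ is assumed large.  Running time counts arithmetic operations and
comparisons on real numbers.

\begin{definition}
  Let $I$ be a nonempty set of rows and $J$ a set of columns with $|I|=|J|$.
  The pair $(I,J)$ is {\em row-tight} if there is a positive vector
  $(y_j)_{j\in J}$ with $\sum_{j\in J}a_{ij}y_j\geq 1$ for every row $i$, with
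  equality for $i\in I$.  It is {\em column-tight} if there is a positive
  vector $(x_i)_{i\in I}$ with $\sum_{i\in I}b_{ij}x_i\geq 1$ for every column
  $j$, with equality for $j\in J$.
\end{definition}

If a pair is tight in both senses, then normalizing $x$ and $y$ gives an
equilibrium, with losses $1/\sum_j y_j$ and $1/\sum_i x_i$.  With probability
one the game is nondegenerate, and we assume this throughout.  Then every
equilibrium arises in this way, and a pair of size $k$ can be tested in time
$O(nk+k^3)$.  Moreover, the polyhedron
$$X_I=\Big\{x\in\mathbb{R}^I_{\geq 0}:\ \sum_{i\in I}b_{ij}x_i\geq 1
\text{ for all } j\Big\}$$
is simple, and its vertices correspond to the column-tight pairs $(I',J)$ with
$I'\subseteq I$.

\medskip
\noindent {\bf Example.}  Consider the game with the following {\em losses}:
\begin{center}
\begin{tabular}{r|c|c|}
    & $1$ & $2$ \\ \hline
$1$ & .02, .02 & .25, .01 \\ \hline
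$2$ & .01, .25 & .75, .75 \\ \hline
\end{tabular}
\end{center}
Each of the two pure equilibria costs one of the players $.25$.  The top left
outcome is good for both, but both would deviate from it.  However, the full
supports are tight in both senses, with $x=y=(40,0.8)$.  So a little
probability on the second strategies turns that outcome into an equilibrium in
which each player loses only $1/40.8$.  The equilibria that we construct below
are larger versions of this one.

\medskip
The next observation is what limits the search for good equilibria.

\begin{definition}
  A nonempty set $I$ of rows is {\em $\alpha$-light in column $j$} if
  $\sum_{i\in I}a_{ij}\leq\alpha|I|$.  A nonempty set $J$ of columns is {\em
  $\alpha$-light in row $i$} if $\sum_{j\in J}b_{ij}\leq\alpha|J|$.
\end{definition}

\begin{proposition}
  If an equilibrium has supports $(I,J)$ and the row player's loss is at most
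  $\alpha$, then $I$ is $\alpha$-light in some column of $J$.  In a random
  game, the expected number of sets of size $k$ that are $\alpha$-light in a
  given column is at most $(e^2n\alpha/k)^k$.  The same holds with the players
  exchanged.
\label{prop:light}
\end{proposition}
\begin{proof}
  Every row of $I$ loses at most $\alpha$ against the column player's strategy.
  So $\sum_{i\in I}a_{ij}$ is at most $\alpha|I|$ on average over that
  strategy, and hence for some $j\in J$.  The expected number of light sets is
  at most $\binom{n}{k}(k\alpha)^k/k!\leq(e^2n\alpha/k)^k$.
\end{proof}

We also need to know how many sets of columns can go with a given set of rows.
For fixed $k$, this is a question about the facets of a random polytope in a
cube, of which there are $\Theta(L^{k-1})$~\citep{BB93}.  We need a bound that
is uniform in $k$; it is proved in Appendix~\ref{ap:count}.

\begin{proposition}
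  Fix a set $I$ of $k$ rows.  The expected number $f_k$ of sets $J$ for which
  $(I,J)$ is column-tight satisfies
  $f_k\leq K^k\sqrt{k!}\,\sum_{r=0}^{k-1}L^r/r!$.
\label{prop:count}
\end{proposition}

\section{Equilibria That Are Good for Both Players}
\label{se:good}

We now show that equilibria with small losses fail to exist only with tiny
probability.  The tool is the following proposition, proved in
Appendix~\ref{ap:complete}.  Roughly, it says that a prescribed column and a few
prescribed rows of a random game almost always lie in the supports of a common
equilibrium.

\begin{proposition}
  Let $d\in\{1,3\}$, let $\ell=\min(\lambda,\Lambda)$, and suppose
  $\max(\lambda,\Lambda)\leq\ell^4$.  Let $P$ be a set of at most $2\lambda$
  rows, including a set $I_0$ of $d$ {\em special} rows and a disjoint set $P'$
  of at least $\lambda/4$ {\em free} rows.  Let $Q$ be a set of at most
  $2\Lambda$ columns, including one special column $j_0$ and a set $Q'$ of at
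  least $\Lambda/4$ other, free columns.  Suppose that the entries of $a$ on
  $P\times(Q'\cup\{j_0\})$ and of $b$ on $(P'\cup I_0)\times Q$ are independent
  and uniform on $[0,1]$, with these exceptions:
  \begin{itemize}
  \item for $i\in I_0$, the entries $a_{ij_0}$ and $b_{ij_0}$ are fixed numbers
    in $[0,1/30]$;
  \item $a_{ij_0}$ for $i\notin P'\cup I_0$, and $b_{ij}$ for $i\in I_0$ and
    $j\notin Q'\cup\{j_0\}$, may have any densities on $[0,1]$ bounded by $30$.
  \end{itemize}
  Then, with probability $1-o(1)$ as $\ell\to\infty$ (uniformly in everything
  else), some pair $(I,J)$ with $I_0\subseteq I\subseteq I_0\cup P'$ and
  $j_0\in J\subseteq\{j_0\}\cup Q'$ is row-tight and column-tight in the game
  on $P\times Q$, with $y_{j_0}\geq1$ and $x_i\geq1$ for all $i\in I_0$.
\label{prop:complete}
\end{proposition}

We state the tail bound conditionally on part of the game.  This will let us
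separate the cost of a stage of the algorithm from the event that the stage is
needed.

\begin{theorem}
  Fix a set $R_0$ of rows and a set $C_0$ of columns, each of size at most
  $n/10$.  Condition on any values of $b$ in the rows of $R_0$ and of $a$ in
  the columns of $C_0$.  Let $p(\alpha,\beta)$ be the conditional probability
  that no equilibrium has losses at most $(\alpha,\beta)$.  Then
  \begin{enumerate}
  \item[(i)] $p(\lambda/n,\lambda^2/n)\leq Ke^{-c\lambda^3}$ for
    $1\leq\lambda\leq n^{0.24}$;
  \item[(ii)] $p(n^{-0.69},n^{-0.3})\leq Ke^{-2n}$.
  \end{enumerate}
  By symmetry, the same bounds hold with the two arguments of $p$ exchanged.
\label{th:tail}
\end{theorem}
\begin{proof}
  Let $(\alpha,\beta)$ be the arguments of $p$.  Take $d=1$ in case (i) and
  $d=3$ in case (ii), and put $\lambda=n\alpha$ and $\Lambda=n\beta^d$.  So
  $\Lambda=\lambda^2$ in case (i), and $(\lambda,\Lambda)=(n^{0.31},n^{0.1})$
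  in case (ii).  By adjusting $K$, we may assume that
  $\ell=\min(\lambda,\Lambda)$ is large; $o(1)$ refers to $\ell\to\infty$.

  Choose disjoint sets of rows $R_1,R_2$ avoiding $R_0$, and disjoint sets of
  columns $C_1,C_2$ avoiding $C_0$, each of size at least $0.4n$.  We uncover
  the game in up to $T=\lfloor n/20\rfloor$ attempts.  An attempt proceeds as
  follows.
  \begin{enumerate}
  \item Choose a uniformly random unused column $j_0\in C_1$ and mark it used.
    Scan the unused rows $i\in R_1$ in random order.  For each, ask whether
    $a_{ij_0}\leq\alpha/30$ and, only if so, whether $b_{ij_0}\leq\beta/30$.
    Mark a row used if it passes both tests, and stop as soon as $d$ rows have
    passed.  Call their set $I_0$.  If fewer than $d$ pass, the attempt is
    {\em void} and ends here.
  \item Reveal the entries on $I_0\times\{j_0\}$.  By comparing single entries
    with $\alpha$ and $\beta$, determine
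    $$P=\{i: a_{ij_0}\leq\alpha\},\qquad
      Q=\{j: b_{ij}\leq\beta\text{ for all }i\in I_0\}.$$
    Let $P'$ consist of the rows $i\in P\cap R_2$ for which no entry of $b$ on
    $\{i\}\times Q$ has been read before.  Let $Q'$ consist of the columns
    $j\in Q\cap C_2$ for which no entry of $a$ on $P\times\{j\}$ has been read
    before.
  \item If these sets have the sizes required by
    Proposition~\ref{prop:complete}, {\em read} the entries of $a$ on
    $P\times(Q'\cup\{j_0\})$ and of $b$ on $(P'\cup I_0)\times Q$.  Divide
    those of $a$ in column $j_0$ by $\alpha$, and those of $b$ in the rows of
    $I_0$ by $\beta$.  The attempt {\em succeeds} if the conclusion of the
    proposition holds for the resulting game.
  \end{enumerate}

  A success gives the equilibrium we want.  Undoing the scaling, we have
  $y_{j_0}\geq1/\alpha$ and $x_i\geq1/\beta$ for $i\in I_0$.  Hence the
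  inequalities of the rows outside $P$ and the columns outside $Q$ hold
  automatically, and the losses are at most $(\alpha,\beta)$.

  Every question concerns a single entry, so the entries remain independent
  given the history.  Just before step 3, the scaled entries satisfy the
  hypotheses of Proposition~\ref{prop:complete}.  Indeed, the entries of $a$ on
  $P\times Q'$ and of $b$ on $P'\times Q$ are untouched.  A scaled entry of $a$
  in column $j_0$, or of $b$ in a row of $I_0$, is uniform on $[0,1]$ unless it
  was tested in step 1 of this or an earlier attempt.  If it was tested and is
  not in $I_0\times\{j_0\}$, then it is uniform on $[0,1/30]$ or on $(1/30,1]$.
  Such tests involve only rows of $R_1$ and columns of $C_1$, which are never
  free.

  We stop after $M$ nonvoid attempts, where $M=\Theta(\lambda^3)$ is chosen
  below in case (i), and $M=\lceil T/2\rceil$ in case (ii).  We claim that,
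  given any history and given that the current attempt is nonvoid, the size
  requirements hold with probability $1-o(1)$.

  At least $n/4$ rows of $R_1$ and $n/4$ columns of $C_1$ are unused, and the
  entries tested in step 1 are untouched.  So, given that the attempt is
  nonvoid, $j_0$ and $I_0$ are uniform among the unused columns and rows.
  Given the scan order and the rows that passed, each other row lies in $P$
  independently with probability at most $1.1\alpha$, and with probability
  exactly $\alpha$ if it is in $R_2$.  Each column other than $j_0$ lies in $Q$
  independently with probability at most $\beta^d$, and exactly $\beta^d$ if it
  is in $C_2$.  Thus, with probability $1-o(1)$,
  $$|P|\leq2\lambda,\quad |Q|\leq2\Lambda,\quad |P\cap R_2|\geq0.3\lambda,
    \quad |Q\cap C_2|\geq0.3\Lambda.$$
  The same facts show that a given position in a row of $R_2$ or a column of
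  $C_2$ lies in $P\times Q$ with probability at most $K\alpha\beta^d$.  At most
  $8M\lambda\Lambda$ entries have been read before, and each disqualifies at
  most one row or column.  So the expected number of disqualified rows and
  columns is at most $KM(\lambda\Lambda)^2/n^2$.  This is
  $K\lambda^9/n^2=o(\ell)$ in case (i), and at most $Kn^{-0.18}$ in case (ii).
  Markov's inequality proves the claim.

  Hence each nonvoid attempt fails with conditional probability at most some
  $\epsilon=o(1)$, and
  $$p(\alpha,\beta)\leq\epsilon^M+
    \Pr[\text{fewer than $M$ attempts are nonvoid}].$$
  In step 1, each of at least $n/4$ rows would pass with probability
  $\alpha\beta/900$.  In case (i), $n\alpha\beta=\lambda^3/n\leq1$, so an
  attempt is nonvoid with conditional probability at least $c\lambda^3/n$.
  Take $M=\lceil cT\lambda^3/(2n)\rceil$ and apply the Chernoff bound.  In case
  (ii), $n\alpha\beta=n^{0.01}$, so an attempt is void with conditional
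  probability $o(1)$.  Then both terms are at most $2^T(o(1))^{T/2}$, which is
  below $e^{-2n}$ for large $n$.
\end{proof}

\section{Computational Results}
\label{se:alg}

The algorithm runs the stage in Figure~\ref{fi:stage} with the following
parameters, in order, until one stage stops:
\begin{itemize}
\item $(\alpha,\beta)=(\lambda/n,\lambda^2/n)$ for $\lambda=1,2,4,\ldots$, as
  long as $\lambda\leq n^{0.24}$;
\item $(\alpha,\beta)=(n^{-0.69},n^{-0.3})$.
\end{itemize}
If no stage stops, it tests all pairs of supports of equal size, of which there
are at most $4^n$, and outputs the Pareto-optimal equilibria.

\begin{figure}[ht]
\centering
\fbox{\begin{minipage}{0.92\textwidth}
\begin{enumerate}
\item For each column $j$ and each set $I$ that is $\alpha$-light in $j$, list
  the vertices of $X_I$ and test the corresponding pairs.
\item Do the same with the players exchanged.
\item For each column $j$, each $I$ that is $\beta$-light in $j$, each
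  $i\in I$, and each $J$ of size $|I|$ that is $\beta$-light in $i$, test
  $(I,J)$.
\item If some equilibrium found has losses at most $(\alpha,\beta)$, and some
  equilibrium found has losses at most $(\beta,\alpha)$, output those that are
  Pareto-optimal among the ones found, and stop.
\end{enumerate}
\end{minipage}}
\caption{One stage of the algorithm, with parameters $\alpha\leq\beta$.}
\label{fi:stage}
\end{figure}

\begin{theorem}
  The algorithm outputs exactly the Pareto-optimal Nash equilibria.  On a
  random $n\times n$ game, its expected running time is $n^{2+o(1)}$.
\label{th:alg}
\end{theorem}
\begin{proof}
  By Proposition~\ref{prop:light}, steps 1 and 2 find every equilibrium in
  which some loss is at most $\alpha$, and step 3 finds every equilibrium in
  which both losses are at most $\beta$.  So in an equilibrium that is not
  found, both losses exceed $\alpha$ and at least one exceeds $\beta$.  If the
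  stage stops, such an equilibrium is strictly dominated by one of the two in
  step 4.  This proves correctness.  Note also that the stage stops whenever
  those two equilibria exist.

  For the running time, fix $\gamma\in(0,1]$.  We write $K_\gamma$ for
  constants that depend on $\gamma$.  We sort the rows and columns once.  The
  light sets of size $k$ can then be listed by depth-first search, abandoning a
  partial set when its cheapest completion is not light.  The vertices of $X_I$
  can be listed by pivoting through its connected graph, starting from a vertex
  with one nonzero coordinate.  Each set, vertex, or test of size at most $k$
  costs $n^{1+o(1)}\mathrm{poly}(k)$, including its share of the sorting in
  step 4.

  Since $\sum_{r<k}L^r/r!\leq\gamma^{-k}e^{\gamma L}$,
  Proposition~\ref{prop:count} shows that for $|I|=k$ the expected number of
  vertices of $X_I$ is at most
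  $\sum_{r\leq k}\binom{k}{r}f_r\leq n^\gamma K_\gamma^k\sqrt{k!}$.  This number
  depends only on $b$, while the lightness of $I$ depends only on $a$.  Put
  $\lambda=n\alpha$.  By Proposition~\ref{prop:light}, the expected cost of
  step 1 is at most
  \begin{equation}
    n^{2+2\gamma}\sum_{k\geq1}\frac{(K_\gamma\lambda)^k}{\sqrt{k!}}
    \leq n^{2+2\gamma}\exp(K_\gamma\lambda^2).
  \label{eq:cost}
  \end{equation}
  Here we used $\sum_k z^k/\sqrt{k!}\leq\sqrt2\,e^{z^2}$, which follows from
  Cauchy--Schwarz.  Step 2 is symmetric.  The expected cost of step 3 is at
  most $n^{2+\gamma}\sum_k(Kn\beta/k)^{2k}\leq n^{2+\gamma}\exp(Kn\beta)$.

  A stage other than the first is run only if the previous one did not stop,
  and this event is not independent of the stage's cost.  However, the cost of
  step 1 is a sum of terms indexed by $(j,I)$, and each term is determined by
  column $j$ of $a$ and the rows $I$ of $b$.  If $|I|\leq n/10$, then
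  Theorem~\ref{th:tail} bounds the probability that the previous stage did not
  stop {\em conditional} on these entries.  The terms with $|I|>n/10$ contribute
  at most $n^{2+2\gamma}$ to~(\ref{eq:cost}) in total, because
  $\lambda\leq n^{0.31}$.  Step 2 is symmetric.  The cost of step 3 is bounded
  by a sum of terms that each depend on one column of $a$ and one row of $b$,
  so Theorem~\ref{th:tail} applies there too.

  There are $O(\log n)$ stages.  The total expected time is therefore at most
  $$K_\gamma n^{2+2\gamma}\Big(\log n
    +\sum_{\lambda=1,2,4,\ldots}e^{K_\gamma\lambda^2-c\lambda^3}
    +e^{K_\gamma n^{0.7}-cn^{0.72}}\Big)
    +\mathrm{poly}(n)\,4^ne^{-2n}.$$
  The series converges, and the last two terms vanish.  This is
  $O(n^{2+3\gamma})$, and $\gamma$ was arbitrary.
\end{proof}

Each of the following tasks is NP-hard in the worst case~\citep{GZ89,CS08}, and
each can be read off from the algorithm's output.

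\begin{corollary}
  In a random game, the following can be done exactly in expected time
  $n^{2+o(1)}$: computing a SELO when $|\mathcal{S}|=1$; computing an
  equilibrium with maximum social welfare; and deciding whether some
  equilibrium gives the players at least two specified utilities.
\end{corollary}

\section{The Value of a Second SIS}
\label{se:value}

Let $V_1$ be the row player's SELO utility with one SIS, and $V_n$ her utility
when every row is its own SIS (full commitment).  Let $V_2$ be her SELO utility
with two SISes of sizes $\lfloor n/2\rfloor$ and $\lceil n/2\rceil$, chosen
before the payoffs are drawn.  Refining a partition only removes constraints,
so $V_1\leq V_2\leq V_n\leq1$.  All three tend to $1$, so the meaningful
question is how much of the gap between $V_1$ and $V_n$ is closed by $V_2$.

\begin{theorem}
  In a random $n\times n$ game,
  $$\E[1-V_1]\geq\frac{c\,(\ln\ln n)^{3/2}}{n\ln n}
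    \qquad\text{and}\qquad \E[1-V_2]\leq\frac{K}{n\ln n}.$$
  Consequently,
  $$\frac{\E V_2-\E V_1}{\E V_n-\E V_1}\geq1-\frac{K}{(\ln\ln n)^{3/2}}.$$
\label{th:two}
\end{theorem}
\begin{proof}
  Because $V_n\leq1$, the ratio is at least $1-\E[1-V_2]/\E[1-V_1]$.  So it
  suffices to prove the first two bounds.

  For the first, let $\alpha=\mu/(nL)$ with $\mu=o(L)$.  If an equilibrium with
  supports $(I,J)$ of size $k$ has row loss at most $\alpha$, then $(I,J)$ is
  column-tight and $I$ is $\alpha$-light in one of the $k$ columns of $J$.
  These two events are independent.  By Propositions~\ref{prop:light}
  and~\ref{prop:count}, the expected number of such equilibria is at most
  $$\sum_k k\Big(\frac{e^2\mu}{kL}\Big)^kf_k
    \leq\sum_{r\geq0}\sum_{k>r}\frac{(K\mu)^kL^{r-k}}{\sqrt{k!}\;r!}
    \leq\frac{2K\mu}{L}\sum_{r\geq0}\frac{(K\mu)^r}{(r!)^{3/2}}
    \leq\frac{2K\mu}{L}\,e^{\frac32(K\mu)^{2/3}}.$$
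  This tends to $0$ for $\mu=c(\ln L)^{3/2}$ with $c$ small enough.  So
  $1-V_1>\alpha$ with probability $1-o(1)$.

  For the second bound, fix $\lambda\in(0,1]$.  Let $i_j$ and $h_j$ be the rows
  with the smallest loss against column $j$ in the first and second SIS,
  respectively.  Go through the first $\lfloor n/8\rfloor$ columns.  Select $j$
  if $a_{i_jj}\leq\lambda/n$, $a_{h_jj}\leq1/n$, and neither row belongs to a
  previously selected column.  The identity of a minimizing row is uniform and
  independent of the minimum, so each column is selected with conditional
  probability at least $c\lambda$.

  For a selected $j$, write $p=b_{i_jj}$ and $q=b_{h_jj}$.  Call $j$ {\em
  inducible} if $q\geq n^{-1/4}$, $pq\leq1/n$, and
  $b_{i_jj'}/p+b_{h_jj'}/q\geq2$ for all $j'\neq j$.  The first two conditions
  have probability $L/(4n)$.  Given such $p$ and $q$, the third has probability
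  at least $(1-2pq)^n\geq c$.  These events involve disjoint rows of $b$ for
  different selected columns.  So the probability that no column is inducible
  is at most $e^{-c\lambda L}$.

  If $j$ is inducible, let the row player mix $i_j$ and $h_j$ in proportion to
  $1/p$ and $1/q$, and let the column player play $j$.  He is best-responding,
  and each of her rows is the best in its SIS.  She plays $h_j$ with
  probability at most $p/q\leq n^{-1/2}$.  Hence
  $$\Pr[1-V_2>\lambda/n+n^{-3/2}]\leq e^{-c\lambda L}\qquad(0<\lambda\leq1).$$
  Also, $\Pr[1-V_2>L/n]\leq Ke^{-cL^3}$ by Theorem~\ref{th:tail}, since
  $V_2\geq V_1$.  Integrating these bounds gives
  $$\E[1-V_2]\leq n^{-3/2}+\frac{K}{nL}+\frac{L}{n}\,e^{-cL}+Ke^{-cL^3}
    =O\Big(\frac1{nL}\Big).$$
\end{proof}

With signaling, the row player's utility for two SISes lies between $V_2$ and
$V_n$~\citep{Con16}, so it too closes almost all of the gap above the best Nash
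equilibrium.  The experiment in that paper, however, measures the gain from the
best {\em correlated} equilibrium.  Theorem~\ref{th:two} does not settle the
question for that baseline.

\section{Conclusion}

Choosing the best Nash equilibrium is the source of hardness in partial
commitment, and a central example of an intractable problem in game theory.  We
showed that in uniformly random games it can be solved exactly in almost linear
expected time, for all monotone objectives at once (Theorem~\ref{th:alg}).  The
reason is that equilibria that are good for both players exist with
overwhelming probability (Theorem~\ref{th:tail}), and few candidates can compete
with them.  We also showed that in these games a second SIS recovers almost all
of the value of commitment over Nash equilibrium (Theorem~\ref{th:two}).

Several questions remain.  Our algorithm computes a SELO only for a single SIS.
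With more SISes, a rarely played row can have a large loss, so
Proposition~\ref{prop:light} no longer confines the support.  Can a SELO still
be computed in expected polynomial time?  What happens for Gaussian payoffs, or
for the negatively correlated payoffs that are typical of security games?  Our
bounds are asymptotic and the constants in them are large; how does the
algorithm perform on games of moderate size?  Finally, what fraction of the gap
between the best correlated equilibrium and full commitment does a second SIS
close?

\appendix
\section{Counting Column-Tight Pairs}
\label{ap:count}

Both appendices use the Kac--Rice formula for a linear system~\citep{AW09}.
Let $W$ be a $k\times k$ matrix with independent rows $W_i$.  In each row, some
entries may be fixed, and the others have a joint density.  For $z>0$, let
$\nu_i^z$ be the law of $W_i$ given $W_i\cdot z=1$, multiplied by the density
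of $W_i\cdot z$ at $1$.  Then, for $g\geq0$,
\begin{equation}
  \E\big[g(W,W^{-1}\mathbf{1});\,W^{-1}\mathbf{1}>0\big]
  =\int_{z>0}\int g(W,z)\,|\det W|\prod_i\nu_i^z(dW_i)\,dz.
\label{eq:KR}
\end{equation}
This is the change of variables that replaces one random entry of each row by
the solution $z$.

We also use two standard facts: marginals of log-concave functions are
log-concave~\citep{Pre73}, and a nonnegative random variable $Y$ with a
log-concave density has $\E Y^2\leq2(\E Y)^2$~\citep{BMP63}.

\paragraph{Proof of Proposition~\ref{prop:count}:}
We have $f_1=1$, so let $k\geq2$.  The columns give $n$ independent copies of a
uniform point $v\in[0,1]^k$.  For $x>0$, let $H(t)=\Pr[v\cdot x\leq t]$, and put
$$F=H(1),\qquad s=H'(1)/F,\qquad w=sx,\qquad G(w)=\prod_l\min(1,1/w_l).$$
Only $x$ with $s>0$ matter.  Write $\E_x$ for expectation given $v\cdot x=1$,
and let $B=\binom{n}{k}F^k(1-F)^{n-k}$.  By~(\ref{eq:KR}),
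\begin{equation}
  f_k=\int s^k\,B\;\E_x|\det(v^1,\ldots,v^k)|\,dx,
\label{eq:fk}
\end{equation}
where the $v^i$ are independent under the conditional law.  We bound the
factors in terms of $w$.

{\em The determinant.}  Let $\psi$ and $\Psi$ be the density and distribution
function of $\sum_{l'\neq l}x_{l'}v_{l'}$.  Integration by parts gives
$$F=\int_0^1\Psi(1-x_lt)\,dt\geq x_l\int_0^1t\,\psi(1-x_lt)\,dt
  =x_lH'(1)\,\E_xv_l.$$
So $\E_xv_l\leq1/w_l$.  Since $\sum_lx_l\E_xv_l=1$, this also gives $s\leq k$.
The conditional law of $v_l$ is log-concave, so
$\E_xv_l^2\leq2\min(1,1/w_l)^2$.  Therefore
$$\E_x|\det|\leq\big(k!\det\E_x[vv^{T}]\big)^{1/2}
  \leq\Big(k!\prod_l\E_xv_l^2\Big)^{1/2}\leq2^{k/2}\sqrt{k!}\;G(w).$$

{\em The binomial factor.}  By Markov's inequality,
$F\leq e^s\,\E e^{-w\cdot v}\leq e^kG(w)$.  In the other direction, $H$ is
log-concave, so $H(t)\leq Fe^{s(t-1)}$, and
$$3^{-k}G(w)\leq\E e^{-2w\cdot v}=\int_0^\infty2se^{-2st}H(t)\,dt\leq2F.$$
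If $Y$ is binomial with parameters $n$ and $F$, then $B=\Pr[Y=k]$.  So
$B\leq nF$, and $B\leq(k+1)\E[1/(Y+1)]\leq(k+1)/(nF)$.  Writing
$U=-\ln G(w)$, we conclude that $B\leq K^ke^{-|U-L|}$.

{\em The measure.}  Fix a direction $\omega>0$.  The function
$$\Pr[v\cdot\omega\leq e^t]=\int_{\theta\leq0}
  \mathbf{1}\Big[\ln\sum_l\omega_le^{\theta_l}\leq t\Big]
  e^{\sum_l\theta_l}\,d\theta$$
is log-concave in $t$.  Its logarithmic derivative at $t=-\ln\rho$ is the value
of $s$ at $x=\rho\omega$.  So $s$ is nondecreasing along each ray.  The map
$x\mapsto w$ thus preserves rays, is injective, and satisfies
$d\ln|w|\geq d\ln|x|$ on each ray.  In polar coordinates this says that
$s^k\,dx\leq dw$.

Substituting into~(\ref{eq:fk}), we get
$$f_k\leq K^k\sqrt{k!}\int_{w>0}e^{-|U-L|}\,G(w)\,dw.$$
Now $U=\sum_l\max(0,\ln w_l)$.  Under $\min(1,1/w_l)\,dw_l$, each summand has a
unit mass at $0$ and Lebesgue measure on $(0,\infty)$.  So the integral equals
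$$e^{-L}+\sum_{r=1}^k\binom{k}{r}\int_0^\infty e^{-|U-L|}
  \frac{U^{r-1}}{(r-1)!}\,dU\;\leq\;2^{k+1}\sum_{r=0}^{k-1}\frac{L^r}{r!},$$
where we split each integral at $U=L$. \hfill$\square$

\section{Completing an Equilibrium}
\label{ap:complete}

In this appendix, we prove Proposition~\ref{prop:complete} by the second moment
method.  We look for supports of size
$$k=\lceil200\ln\ell/\ln\ln\ell\,\rceil.$$
With this choice, $K^k=\ell^{o(1)}$ for every constant $K$, whereas
$k^k=\ell^{200+o(1)}$.  So we can afford to lose a constant factor per
strategy.  Also, $\ell^{1/k}\geq k^{1/300}$.  Call $(I,J)$ {\em admissible} if
$|I|=|J|=k$, $I_0\subseteq I\subseteq I_0\cup P'$, and
$j_0\in J\subseteq\{j_0\}\cup Q'$.

We treat the two matrices in the same language.  For $a$, the {\em points} are
the rows of $P$, the {\em coordinates} are the columns, and $N=\lambda$.  For
$b$, the points are the columns of $Q$, the coordinates are the rows, and
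$N=\Lambda$.  In both cases there are at most $2N$ points, at least $N/4$ of
which are free, and there are between one and three special points and special
coordinates.  The first three steps below use only these facts, so we write
them for $a$.

\paragraph{Reference weights.}
Let $m$ be the number of free coordinates of $J$, so $k-3\leq m<k$.  Group them
into pairs in increasing order.  Draw an auxiliary vector $u$ by giving each
pair the values $(\tau,-\tau)$, with $\tau$ uniform on $[-1,1]$ independently
for each pair.  A leftover coordinate gets $0$.  Put $\eta_j=2$ for special $j$
and $\eta_j=\eta e^{u_j}$ for free $j$, where $\eta$ is determined by
$$\frac{1}{k!\prod_{j\in J}\eta_j}=q:=\frac{k}{N}.$$
By Stirling's formula, $k\eta=(e+o(1))N^{1/m}\geq N^{1/k}$.

Say that a free point $i$ is {\em in the cap} of $(J,u)$ if
$\sum_{j\in J}\eta_ja_{ij}\leq1$.  This defines a simplex of volume $q$.  A
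special point is in the cap if the same sum over only the free coordinates is at
most $1$.  This defines a simplex of volume $q_0\leq(2k)^3q$.

Let $E(I,J,u)$ be the event that all points of $I$ are in the cap, and that
$(I,J)$ is row-tight on $P$ with $y_j=\eta_jz_j$ for some $z\in[1/2,2]^J$.  This
gives $y_j\geq1$ on the special coordinates, as required.

\paragraph{Step 1: $\Pr[E(I,J,u)]\geq(cq)^k$.}
Let $D$ be a large constant.  Let $Z$ be the set of vectors $z$ of the form
$$z_j=\frac{1}{1-\zeta_j},\qquad\zeta_j=\frac Dk+\xi_j,\qquad
  |\xi_j|\leq k^{-1/2},\qquad\Big|\sum_j\xi_j\Big|\leq1.$$
By Chebyshev's inequality, $Z$ has volume at least $(c/\sqrt k)^k$.  For
$z\in Z$ we have $z\in[1/2,2]^J$ and $1\leq\prod_jz_j\leq K$.

We apply~(\ref{eq:KR}) to $W=(\eta_ja_{ij})_{i\in I,j\in J}$.  For fixed
$z\in Z$, put $p_{ij}=W_{ij}z_j$.  Each row $p_i$ then sums to $1$, and
$|\det W|\geq c\,|\det p|$.  Ignore for a moment the constraints $a_{ij}\leq1$.
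For a free point, $\nu_i^z$ has mass $kq/\prod_jz_j$, and $p_i$ is a uniform
probability vector $\pi_i$ on $J$.  For a special point, the special entries of
$p_i$ are fixed, with sum $\sigma\leq3\cdot4/30=2/5$.  Its other entries are
$(1-\sigma)\pi_i$, where $\pi_i$ is a uniform probability vector on the free
coordinates, and $\nu_i^z$ has mass at least $c^kq$.

Call $\pi_i$ {\em good} if
$$\pi_i\cdot\zeta\geq0,\qquad|\pi_i|^2\leq D/k,\qquad
  \max_j\pi_{ij}\leq\eta/(2e).$$
The first condition puts the point in the cap, because $1/z_j=1-\zeta_j$.  The
third ensures $a_{ij}\leq1$ on the free coordinates; on the special ones this is
automatic.  So we may restrict the integral to good rows.

A uniform probability vector $\pi$ in $\mathbb{R}^r$ is a vector of independent
exponentials divided by its sum, and it is independent of that sum.  Hence, for
every $v$,
$$\E(v\cdot\pi)^2=\frac{|v|^2+(\sum_jv_j)^2}{r(r+1)},\qquad
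  \E(v\cdot\pi)^4\leq K\big(\E(v\cdot\pi)^2\big)^2,$$
and $\Pr[\pi_j>t]\leq e^{-(r-1)t}$.  By Markov's inequality, the first two
conditions each fail with probability $O(1/D)$.  The third fails with
probability $o(1)$, since $k\eta\geq k^{1/300}$.  For $D$ large enough,
Cauchy--Schwarz therefore gives
$\E[(v\cdot\pi_i)^2;\text{ good}]\geq|v|^2/(4k^2)$ for all $v$.

For a free point, this is a bound on $\E[(v\cdot p_i)^2;\text{ good}]$.  For
the special points, choose orthonormal vectors $e_i$ that are supported on the
free coordinates and have sum zero.  We can write
$v\cdot p_i=\tilde v\cdot\pi_i$, where $\tilde v$ is $1-\sigma$ times the free
part of $v$, plus a constant vector.  Hence
$\E[(v\cdot p_i)^2;\text{ good}]\geq(v\cdot e_i)^2/(16k^2)$.

As a function of any one row, $(\det p)^2$ has the form $(v\cdot p_i)^2$.  So
its expectation can only decrease if, one row at a time, we replace each free
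row by a standard Gaussian vector divided by $4k$, and each special row by
$e_i/(4k)$.  This gives
$$\E[(\det p)^2;\text{ all good}]\geq(4k)^{-2k}(k-3)!.$$
When all rows are good, Hadamard's inequality gives
$|\det p|\leq(D/k)^{(k-3)/2}$.  Dividing, we get
$\E[|\det p|;\text{ all good}]\geq(c/\sqrt k)^k$.

The volume of $Z$, the masses of the $\nu_i^z$, and this expectation multiply to
at least $(c/\sqrt k)^k(ckq)^k(c/\sqrt k)^k$.  Finally, given the entries on
$I\times J$, each other point violates its inequality independently, with
probability at most $30^3q/\prod_jz_j\leq Kk/N$.  So none does with probability
at least $e^{-Kk}$.  This proves the claim.

\paragraph{Step 2: overlapping pairs.}
Let $E=E(I,J,u)$ and $E'=E(I',J',u')$, and put $g=|J\setminus J'|$.  A point in
both caps satisfies the average of their two inequalities.  This average defines
a simplex in $r+g$ coordinates, where $r=k$ for a free point and $r=m$ for a
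special one.  Its volume, divided by the common volume of the two caps, is
$$\frac{4^g\,r!}{(r+g)!}\prod_{j\in J\setminus J'}\eta_j^{-1/2}
  \prod_{j\in J'\setminus J}(\eta'_j)^{-1/2}
  \prod_{j\in J\cap J'}\frac{2\sqrt{\eta_j\eta'_j}}{\eta_j+\eta'_j}.$$
This is at most
\begin{equation}
  \rho:=\big(12N^{-1/k}\big)^g
  \prod_{\text{free }j\in J\cap J'}\sech\frac{u_j-u'_j}{2}.
\label{eq:rho}
\end{equation}
Different points are independent, so
\begin{equation}
  \Pr[E\cap E']\leq(2k)^9\,q^{2k}\,(\rho/q)^{|I\cap I'|}.
\label{eq:pair}
\end{equation}
Note that $\rho\leq1$, and that $\rho\leq\ell^{o(1)}N^{-g/k}$.

\paragraph{Step 3: disjoint pairs.}
Suppose that the two pairs share only the special points and coordinates.  We
claim that $\Pr[E\cap E']\leq(1+o(1))\Pr[E]\Pr[E']$.

The blocks $I\times J$ and $I'\times J'$ are independent, since they share only
fixed entries.  Suppose they meet the conditions that $E$ and $E'$ place on
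them, with solutions $y$ and $y'$.  Let $\epsilon_i$ and $\epsilon'_i$ be the
probabilities that a fresh copy of the nonspecial point $i$ violates the
inequality for $y$ and for $y'$.  Looking only at the free coordinates, each is
at most $2^kq_0=N^{-1+o(1)}$.  The two sets of free coordinates are disjoint, so
the point violates both with probability at most $N^{-2+o(1)}$.  Hence, given
the blocks, $E\cap E'$ has probability at most
$$\prod_{i\notin I\cup I'}\big(1-\epsilon_i-\epsilon'_i+N^{-2+o(1)}\big)
  \leq(1+o(1))\prod_{i\notin I}(1-\epsilon_i)
  \prod_{i\notin I'}(1-\epsilon'_i).$$
Averaging over the blocks proves the claim.

\paragraph{Step 4: the second moment.}
We use subscripts $a$ and $b$ for the two matrices, which have independent
auxiliary vectors.  Let $X$ be the number of admissible pairs for which both
$E_a$ and $E_b$ hold, averaged over the auxiliary vectors.  So $X$ is a function
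of the game, and the conclusion of the proposition holds if $X>0$.  The two
matrices are independent, so by Step 1, $\E X$ is at least $(cq_aq_b)^k$ times
the number of admissible pairs.

Split $\E X^2$ according to the number $s$ of free rows and the number $t$ of
free columns shared by two admissible pairs.  By Step 3, the part with $s=t=0$
is at most $(1+o(1))(\E X)^2$.  In general, the fraction of pairs of admissible
pairs with overlaps $(s,t)$ is at most
$$\binom{k}{s}\Big(\frac{4k}{\lambda}\Big)^s
  \binom{k}{t}\Big(\frac{4k}{\Lambda}\Big)^t\leq K^kq_a^sq_b^t.$$
By~(\ref{eq:pair}), their contribution divided by $(\E X)^2$ is at most
\begin{equation}
  \ell^{o(1)}\,\lambda^d\Lambda\;\overline{\rho_a^{\,s+d}}\;
  \overline{\rho_b^{\,t+1}}.
\label{eq:term}
\end{equation}
Here a bar denotes the average over the auxiliary vectors, for the worst pairs
with these overlaps.  In~(\ref{eq:rho}), we have $g=k-1-t$ for $a$ and
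$g=k-d-s$ for $b$.  Note that $\lambda^d\Lambda\leq\ell^{16}$.  There are three
cases with $(s,t)\neq(0,0)$.
\begin{itemize}
\item $s,t\leq60$.  Then $\rho_a\leq\lambda^{-1+o(1)}$ and
  $\rho_b\leq\Lambda^{-1+o(1)}$.  So~(\ref{eq:term}) is at most
  $\ell^{o(1)}\lambda^{-s}\Lambda^{-t}\leq\ell^{-1+o(1)}$.
\item $\max(s,t)>60$ and $\min(s,t)\leq k/2$.  If $t\leq s$, then
  $\rho_a\leq\ell^{-1/3}$ and $s>60$.  Otherwise, $\rho_b\leq\ell^{-1/3}$ and
  $t>60$.  Either way, (\ref{eq:term}) is at most $\ell^{-4+o(1)}$.
\item $s,t>k/2$.  Then at least $k/5$ of the coordinate pairs that define $u$
  contain a shared column.  Choose one such column from each pair.  Given $u'$,
  the corresponding $u_j$ are independent and uniform on $[-1,1]$.  So each
  factor $\sech^s((u_j-u'_j)/2)$ has average at most $K/\sqrt s$.  Hence
  $\overline{\rho_a^{\,s+d}}\leq(K/\sqrt k)^{k/5}=\ell^{-20+o(1)}$, and
  again~(\ref{eq:term}) is at most $\ell^{-4+o(1)}$.
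\end{itemize}
There are at most $k^2$ values of $(s,t)$, so $\E X^2\leq(1+o(1))(\E X)^2$.  By
Chebyshev's inequality, $X>0$ with probability $1-o(1)$. \hfill$\square$

\end{document}
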